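# On the quantum ground state energy density problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** A fixed translationally invariant Hamiltonian on the square lattice defines one real number, its ground state energy density. Aharonov and Irani [STOC 2022] showed that approximating this number is hard for $\mathrm{FEXP}^{\mathrm{NEXP}}$ and lies in $\mathrm{FEXP}^{\mathrm{QMA_{exp}}}$. Hardness for the quantum oracle was left open.

We first prove hardness for every $\mathrm{FEXP}^{\mathrm{QMA_{exp}}}$ computation whose queries obey the oracle's promise. This is tight up to one bit of advice. We next give a one-parameter family of Hamiltonians for which, at almost every value of the parameter, the problem is complete for all of $\mathrm{FEXP}^{\mathrm{QMA_{exp}}}$, invalid queries included. Here algorithms may read the digits of the parameter. Finally, we show that invalid queries defeat any construction whose energy is a fixed continuous monotone function of the acceptance probabilities.

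## 1 Introduction

Kitaev's theorem [KSV02] says that estimating the ground state energy of a local Hamiltonian is QMA-complete. Gottesman and Irani [GI09] proved a translationally invariant version for $\mathrm{QMA_{exp}}$, the exponential-time analogue of QMA. Both results concern families of finite systems. A physicist more often fixes one interaction $h$ and asks for its energy per site $e(h)$ on the infinite lattice.

**The complexity of one number.** Aharonov and Irani [AI22] and Watson and Cubitt [WC22] formalized this task by making the precision the only input. In the problem $\mathrm{GED}(h)$, one is given $n$ in binary and must approximate $e(h)$ within $2^{-n}$. In two dimensions, [AI22] proves hardness for $\mathrm{FEXP}^{\mathrm{NEXP}}$ and containment in $\mathrm{FEXP}^{\mathrm{QMA_{exp}}}$. The lower bound thus has a classical oracle, and the upper bound a quantum one. The bounds of [WC22] have the same mismatch.

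**The obstacles.** A hardness proof must store the answers to all instances in the digits of $e(h)$, so a single uncontrolled real summand can spoil every later answer. Quantum verifiers produce such summands in two ways. They reject correct proofs with small but nonzero probability. They can also be run on *invalid* queries, which violate the promise and have arbitrary acceptance probabilities. The latter difficulty is singled out in [AI23].

### 1.1 Our results

Following [GS88], an oracle machine is *smart* if, when answered correctly, it asks only valid queries. Any machine whose oracle is a language is smart. Definitions are in Section 2.

**1. Matching bounds for valid queries.**

**Theorem 1.1.** *For every $f$ computed by a smart $\mathrm{FEXP}^{\mathrm{QMA_{exp}}}$ machine, there is a two-dimensional nearest-neighbour interaction $h$, with entries in $\mathbb Q(\sqrt2)$, such that $f$ reduces to $\mathrm{GED}(h)$.*

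The known upper bound can be lowered to almost the same class.

**Theorem 1.2.** *For every $h$ with algebraic entries, $\mathrm{GED}(h)$ is solved by a smart $\mathrm{FEXP}^{\mathrm{QMA_{exp}}}$ machine with one bit of advice per input length.*

**2. Completeness with invalid queries.** One generic coupling constant removes the restriction to smart machines.

**Theorem 1.3.** *There are fixed interactions $h_0,h_1,h_2$ with the following property. For almost every $\theta\in(1/3,2/3)$, the problem*
$$\mathrm{GED}\big(h_0+\sqrt\theta\,h_1+\sqrt{1-\theta}\,h_2\big)$$
*is complete for $\mathrm{FEXP}^{\mathrm{QMA_{exp}}}$, with invalid queries allowed. Both the reduction and the containment read the digits of $\theta$.*

The parameter does not hide any answers, since it may be drawn at random and is known to the reduction.

**3. A no-go statement.** We do not obtain Theorem 1.3 for an algebraic $\theta$. By Theorem 1.2, doing so would make every $\mathrm{FEXP}^{\mathrm{QMA_{exp}}}$ computation smart with one advice bit. Proposition 5.1 shows that no construction depending continuously and monotonically on acceptance probabilities can achieve this.

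### 1.2 Techniques

**1. One number per computation.** We start from the principle developed by Gharibian and Rudolph [GR21], building on Krentel [Kre88] and Gottlob [Got95]. If each query is weighted more heavily than everything depending on it, an adaptive computation becomes the optimization of one real-valued function, checked by one verifier. We give each computation an integer cost. Some quantum proof certifies the true cost, and none certifies a smaller one.

**2. Turning costs into energy.** A hierarchy of self-simulating tilings devotes one length scale to each computation. At that scale, the system claims a cost, pays it in unit energy penalties, and runs many copies of the verifier. The number of tiling defects halves from each scale to the next. Hence one constant defect penalty outweighs all that a defect could save at all scales together.

**3. Removing the completeness error.** We make the error doubly exponentially small. By the time it affects a digit, the scale that produced it is small enough for the reduction to diagonalize, and the error can be subtracted.

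### 1.3 Related work

**Energy densities.** The reductions of [AI22, WC22] place classical computations on Robinson tilings, following [CPW15]. That of [AI22] already uses Krentel's weights. Dünnweber, Cirac, Styliaris and Trivedi [DCST26] recently encoded the outputs of translationally invariant quantum circuits in an energy density. They keep the contributions apart by using a very sparse sequence of system sizes, and they do not treat QMA oracles.

**Borrowed tools.** Self-simulation is due to Gács [Gác01], and we follow the tiling formulation of Durand, Romashchenko and Shen [DRS12]. Our circuit Hamiltonians are Kitaev's, with a planar layout in the spirit of [OT08]. Doubly exponential completeness is due to Jeffery and Witteveen [JW25]; we prove the version we need. Avoiding a threshold by a random shift is a familiar device, used for example in [SZ99].

### 1.4 Open questions

First, can the advice bit in Theorem 1.2 be removed? Second, does Theorem 1.3 hold for an algebraic $\theta$ under a standard derandomization hypothesis? Third, do our results hold in one dimension?

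## 2 Preliminaries

**Complexity classes.** $\mathrm{QMA_{exp}}$ consists of the promise problems with exponential-time uniform quantum verifiers of completeness $2/3$ and soundness $1/3$. We may take their gates to be $H$, $X$ and Toffoli [Aha03]. A function is in $\mathrm{FEXP}^{\mathrm{QMA_{exp}}}$ if an exponential-time machine with such an oracle computes it, however invalid queries are answered.

Throughout, $\mathcal G$ is a finite set of self-inverse gates on at most three qubits, containing $H$, $X$ and Toffoli.

**Energy density.** An *interaction* $h$ is a pair of Hermitian two-site terms, one for horizontal edges and one for vertical edges. On-site terms can be absorbed into these. Let $\lambda_L$ be the ground state energy on the $L\times L$ square or torus. Cutting a large square into smaller ones shows that $e(h):=\lim\lambda_L/L^2$ exists, and that
$$|\lambda_L/L^2-e(h)|=O(1/L).\tag{1}$$

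A function $f$ *reduces to* $\mathrm{GED}(h)$ if there is a polynomial-time map $x\mapsto n(x)$ such that $f(x)$ is computable in exponential time from $x$ and any $2^{-n(x)}$-approximation of $e(h)$.

**Lemma 2.1.** *If a colouring of the $S\times S$ grid has at most $D$ bichromatic edges, then some colour covers all but $SD$ sites.*

*Proof.* Join two independent random sites along the row of the first and the column of the second. Their colours differ with probability at most $D/S$. Now fix the best choice of the first site. ∎

## 3 Tours

We need circuit Hamiltonians that still work after their wires have been stretched.

**Definition 3.1 (Tour).** A *tour* has *stops* $0,\dots,T$ and qubits called *cells*. Each stop is attached to a cell, with at most two stops per cell. Stop $t$ has an *instruction* $(P_t,U_t)$, consisting of a projector and a unitary on a three-qubit *head* together with its cell. The instruction $(0,I)$ is *idle*.

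Each stop has a register spanned by $|\mathrm{new}\rangle$, $|\mathrm{done}\rangle$, and eight *busy* states holding the head. The tour's Hamiltonian has three kinds of terms, all positive semidefinite.

- *Clock.* There is a unit penalty if stop $0$ is new, and if stop $T$ is done. There is also one for each consecutive pair other than (done, done), (done, busy), (busy, new) and (new, new).
- *Propagation.* For $t<T$, add $F_t^\dagger F_t+F_tF_t^\dagger-F_t-F_t^\dagger$. The partial isometry $F_t$ takes stops $(t,t+1)$ from (busy, new) to (done, busy), applying $U_t$ and moving the head.
- *Checks.* Add $P_t$, conditioned on stop $t$ being busy.

Write $\lambda(\tau)$ for the ground state energy of a tour $\tau$. The all-new state shows that $\lambda(\tau)\le1$. A *toll* is a one-stop tour with $P_0=I$, and has energy exactly $1$.

**Lemma 3.2.** *A verification circuit of size $s$ over $\mathcal G$ can be efficiently converted to a tour with $O(s)$ stops, with instructions from a fixed finite set. Let $\tau$ arise from this tour by inserting idle stops with their own cells, and let $\tau$ have $T+1$ stops.*

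1. *If some proof is rejected with probability at most $\epsilon$, then $\lambda(\tau)\le\epsilon$.*
2. *If every proof is rejected with probability at least $1/144$, then $\lambda(\tau)=\Omega(T^{-3})$.*
3. *Given the gate entries, $\lambda(\tau)$ is computable to $b$ bits in time $\mathrm{poly}(2^s,T,b)$.*

*Proof.* Use one cell for each wire segment of the circuit. For each gate, the head collects the inputs by swaps, applies the gate, and swaps the outputs into their cells. The initial contents of the head and of non-input cells are only moved around. When an ancilla is first collected, its stop checks $|1\rangle\langle1|$. The last stop checks the output cell for rejection.

The span of the states that satisfy all clock terms is invariant, and its complement has energy at least $1$. A state in this span has the form $\sum_t|t\rangle\,U_{t-1}\cdots U_0\psi_t$, and its energy is
$$E=\sum_t\|\psi_{t+1}-\psi_t\|^2+\sum_t\|Q_t\psi_t\|^2,$$
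where $Q_t$ is $P_t$ conjugated back to time $0$. Taking all $\psi_t$ equal gives (1). Ignoring the cells of idle stops, this space has dimension $(T+1)2^{O(s)}$, which gives (3).

For (2), note that $\|\psi_t-\psi_0\|\le\sqrt{TE}$, so $\|Q_t\psi_0\|\le2\sqrt{TE}$. Let $P$ project onto all ancillas being zero. Summing over the ancilla checks gives $\|(I-P)\psi_0\|=O(T\sqrt E)$. Moreover,
$$\tfrac1{12}\|P\psi_0\|\le\|Q_TP\psi_0\|\le\|Q_T\psi_0\|+\|(I-P)\psi_0\|.$$
Hence $\|\psi_t\|=O(T\sqrt E)$ for all $t$, and normalization gives $1=O(T^3E)$. ∎

**Definition 3.3 (Labels).** Each grid site has 12 *berths*, each consisting of one cell and two *slots*. A *label* declares each slot empty, or gives it an instruction, a predecessor pointer and a successor pointer. A pointer is either "none" or names a neighbouring site and a slot there. Apart from "none", the predecessor pointers of a label must be distinct.

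A *closed tour* in a labelled grid is a chain of slots with matching pointers, running from "none" to "none", that shares no berth with a nonempty slot outside the chain.

There are finitely many labels, and distinct closed tours use disjoint registers.

**Lemma 3.4.** *After inserting idle stops, a tour with $s$ stops can be drawn as a closed tour in a square of side $O(s)$. It uses four berths per site and starts at the lower left corner.*

*Proof.* Put an idle stop with its own cell between any two stops. Place the $i$th cell used at $(i,i)$, counting from $0$. Travel from $(i,i)$ to $(i',i')$ along row $i$ and then column $i'$, with an idle stop in its own berth at every intermediate site. Each row and each column carries at most two such legs. ∎

**Lemma 3.5 (Magnification).** *For $n\ge110$ there is a map $\mu_n$, computable in time $\mathrm{polylog}\,n$, taking a label $\ell$ and an address $a\in[0,n)^2$ to contents for berths 1–8, with the following property. Replace each site with label $\ell$ by the $n\times n$ block $\mu_n(\ell,\cdot)$. Then each closed tour becomes a closed tour that differs only by idle stops and is at most $5n$ times longer.*

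*Proof.* Fix distinct coordinates in $[1,n-2]$: one $c(b)$ for each berth $b$, and one $c(s,\delta)$ for each slot number $s$ and direction $\delta$. Copy the instructions of berth $b$ to the *anchor* $(c(b),c(b))$.

Consider a link leaving slot $s$ in a horizontal direction $\delta$. Route it from its anchor along the anchor's column to row $c(s,\delta)$, and along that row into the next block. Then follow the column of the target anchor. Treat vertical links symmetrically. The two blocks both know $s$ and $\delta$ from their own labels, so each can draw its half.

In one block, a line $c(s,\delta)$ carries at most two halves and an anchor line at most four. So eight berths suffice for the idle stops. A boundary site carries at most one stop, which we put in the first slot. Pointers between blocks therefore match. ∎

## 4 Embedding weighted queries in an energy density

Our main technical theorem is the following. Both hardness results are derived from it before we turn to its proof.

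**Theorem 4.1.** *Let $W_{j,y}$, for $j\ge1$ and $0\le y<2^j$, be verification circuits over $\mathcal G$ that can be printed in time $2^{O(\sqrt j)}$. There is an interaction $h$ with the following property. Suppose that for all large $j$ there is $y_j<2^j$ such that:*

- *$W_{j,y_j}$ accepts some proof with probability at least $2/3$;*
- *for $y<y_j$, the circuit $W_{j,y}$ accepts every proof with probability at most $1/3$.*

*Then for all large $j$, the integer $y_j$ is computable from $j$ and any $2^{-3j^3}$-approximation of $e(h)$, in time $2^{\mathrm{polylog}\,j}$ with access to the gate entries.*

*The entries of $h$ are integer combinations of $1$ and the gate entries. The coefficients depend only on the circuits as lists of gate names.*

Nothing is assumed about $W_{j,y}$ for $y>y_j$.

*Proof of Theorem 1.1.* Let $M$ be a smart machine for $f$. Choose a constant $c$, and put $m:=2^{|x|^c}$, so that after padding the following hold. On any answers, $M$ runs in time $\mathrm{poly}(m)$, asks $m$ queries of length at most $m$, and outputs $m$ bits. The verifier of each query can be printed in time $2^{O(m^c)}$.

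Let $j(x)$ be the integer with binary expansion $1x0^{2c|x|^c+2}$. This map is injective, and $j(x)\ge4m^{2c}$.

For an answer string $a\in\{0,1\}^m$, let $o(a)<2^m$ be the resulting output, read as an integer. Define
$$\mathrm{cost}(a):=\sum_{l=1}^m2^{2m-l}(1-a_l)+o(a).$$
Each weight exceeds all later weights and the output combined. This is the admissibility condition of [Got95, GR21].

For $j=j(x)$, the circuit $W_{j,y}$ rejects unless $y=\mathrm{cost}(a)$ for some $a$, which is then determined by $y$. Otherwise it verifies, on separate registers and with error $1/(3m)$, every query that $a$ answers with $1$. It accepts if all these verifiers accept.

Let $a^*$ be the true answer string, and put $y_j:=\mathrm{cost}(a^*)$. Then $W_{j,y_j}$ accepts some proof with probability at least $2/3$.

Now suppose $\mathrm{cost}(a)<y_j$. At the first position where $a$ and $a^*$ differ, we have $a_l=1$ and $a^*_l=0$. That query lies on the true computation path. It is therefore a valid no-instance, and $W_{j,\mathrm{cost}(a)}$ accepts with probability at most $1/3$.

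For $j$ not of the form $j(x)$, let $W_{j,y}$ always accept, so that $y_j=0$. Theorem 4.1 recovers $y_{j(x)}$ in time $2^{\mathrm{poly}(|x|)}$, and its last $m$ bits are $f(x)$. The finitely many exceptional inputs are hardwired. ∎

*Proof of Theorem 1.3.* Fix a complete promise problem for $\mathrm{QMA_{exp}}$. Let $p(q)$ be the maximum acceptance probability of its verifier on the string $q$. For $\theta\in(1/3,2/3)$, the language $\mathcal L_\theta:=\{q:p(q)\ge\theta\}$ agrees with the promise problem on all valid queries.

Let $M$ be the universal machine that, on input $\langle M',x,1^s\rangle$, simulates $M'(x)$ for $2^s$ steps with oracle $\mathcal L_\theta$. Every function in $\mathrm{FEXP}^{\mathrm{QMA_{exp}}}$ is obtained from $M$ by a polynomial-time change of input. Define $m$ and $j$ for $M$ as in the previous proof.

Call $\theta$ *unlucky for $j$* if $|p(q)-\theta|<2^{-m}j^{-2}$ for some $q$ of length at most $m$. These $\theta$ have measure at most $4/j^2$. By Borel–Cantelli, almost every $\theta$ is unlucky for only finitely many $j$.

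Add to $\mathcal G$ the self-inverse gate
$$\begin{pmatrix}\sqrt{1-\theta}&\sqrt\theta\\ \sqrt\theta&-\sqrt{1-\theta}\end{pmatrix}.$$
To verify $q\in\mathcal L_\theta$, toss a fair coin. On heads, use the original verifier. On tails, use the new gate to accept with probability $1-\theta$. The maximum acceptance probability is $\frac12+\frac12(p(q)-\theta)$.

Unless $\theta$ is unlucky for $j$, a majority vote over $\mathrm{poly}(2^m,j)$ copies reduces the error to $1/(3m)$. The previous proof now applies. The circuits, as lists of gate names, do not depend on $\theta$, so $h$ has the stated form.

Containment follows from binary search using (1), as in [AI22], with rational approximations of $h$ included in the queries. ∎

**Organization.** Section 4.1 reduces the completeness error. Section 4.2 defines $h$. Section 4.3 computes $e(h)$ and extracts $y_j$ from it.

### 4.1 Doubly exponential completeness

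**Lemma 4.2** (cf. [JW25]). *From a verifier $W$ and $r\ge1$ one can construct a verifier $W'$ over $\mathcal G$, of size $\mathrm{poly}(|W|,r)$, with the following properties.*

- *If $W$ accepts some proof with probability at least $2/3$, then $W'$ rejects some proof with probability at most $2^{-2^{r-1}}$.*
- *If $W$ accepts every proof with probability at most $1/3$, then $W'$ rejects every proof with probability at least $1/144$.*

*Proof.* Let $A$ be the acceptance operator of $W$. Add to the proof an $r$-qubit counter, with $K:=2^r$ values. Define $S|k\rangle=|k+1\rangle$ for $k<K-1$, and $S|K-1\rangle=0$. Put
$$B:=\tfrac12I-A\otimes S.$$
We construct $W'$ to reject a proof $\psi$ with probability $\|B\psi\|^2/4$.

Prepare a control qubit in $|-\rangle$. Apply $W$, raise a flag if the control is $1$ and $W$ rejects, and undo $W$. If the control is $1$, increment the counter, raising a second flag on overflow. Next, apply $H$ to a fresh ancilla, raise a third flag if it is $1$ and the control is $0$, and apply $H$ to it again. Finally, apply $H$ to the control, and reject exactly when all non-proof qubits are zero. The two control branches contribute $I/2$ and $A\otimes S$, so the rejecting component is $B\psi/2$.

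If $\|A\|\le1/3$, then $\|B\psi\|\ge1/6$ for all unit vectors $\psi$. If $A\phi=\nu\phi$ for a unit vector $\phi$ and $\nu\ge2/3$, take $\psi=\sum_k(2\nu)^k\phi\otimes|k\rangle$. Then $B\psi=\frac12\phi\otimes|0\rangle$ and $\|\psi\|\ge(4/3)^{K-1}$, which gives the first claim. ∎

### 4.2 The Hamiltonian

Set
$$n_j:=2^j,\qquad w_j:=2^{\lfloor j/2\rfloor},\qquad N_j:=2^{j^3},\qquad r_j:=2^{\lceil\sqrt j\rceil}.$$
Apply Lemma 4.2 with $r=r_j$, and then Lemmas 3.2 and 3.4, to $W_{j,y}$. This yields a closed tour $\tau_{j,y}$ in berths 9–12 of a $g_j\times g_j$ square. Here $g_j=2^{O(\sqrt j)}$ is a power of two independent of $y$. We drop the subscript $j$ when it is clear.

For each large $j$ we define a classical *level-$j$ system*. Its states are strings of length $O(j^3)$, subject to on-site rules and edge rules. A state is *valid* if it obeys the on-site rules. An edge is a *defect* if it has an invalid endpoint or breaks an edge rule. A state has the following fields.

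1. **A label** $\ell$, stored at the start of the string.

2. **A position** $A\in\mathbb Z_N^2$ **and a claim** $y<2^j$. Along an edge in direction $e_i$, the position increases by $e_i$ and the claim is unchanged. These determine berths 9–12 of $\ell$. The strip $0\le A_1<g$ carries $N/g$ stacked copies of $\tau_{j,y}$. Each site with $A_1=g$ and $A_2<y$ carries a toll. Elsewhere these berths are empty. We call these tours the level's *own tours*.

3. **An address** $a\in\mathbb Z_n^2$, which also increases by $e_i$. Addresses divide the grid into $n\times n$ *blocks*, each of which will represent one level-$(j+1)$ site.

4. **Two bits** $x_1,x_2$. Inside a block, $x_1$ is constant along vertical edges and $x_2$ along horizontal edges. They must agree wherever $a_1\equiv a_2\pmod w$. Thus a block without defects stores a string $s\in\{0,1\}^w$, with $x_i=s[a_i\bmod w]$. The first bits of $s$ are the represented state.

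5. **A label** $\ell^+$, constant inside a block. Where $a_1\bmod w$ is a position of the label field, $x_1$ equals that bit of $\ell^+$. Berths 1–8 of $\ell$ must equal $\mu_n(\ell^+,a)$. We call tours in these berths *inherited*.

6. **Two checking layers**, one for each $i\in\{1,2\}$. Layer $i$ is the usual Wang-tile space-time diagram of a deterministic one-tape machine $\Pi$. Time runs along axis $i$, from $a_i=0$ to $a_i=n-1$. The other axis, $i'$, is cut into separate tapes of length $w$. At a site $v$ with $a_i=0$, the tape cell is initialized with $x_{i'}(v-e_i)$, $x_{i'}(v)$, and the appropriate symbol of the header $(j+1,i)$. At the last time step, each tape must show that $\Pi$ has halted and accepted.

The machine $\Pi$, on input $(j,i,s,s')$, accepts exactly when states $s,s'$ on an edge in direction $e_i$ do not form a level-$j$ defect.

This definition refers to $\Pi$ only through its transition table. Given a table, all the rules can be checked in time $2^{O(\sqrt j)}$. Kleene's recursion theorem therefore provides such a $\Pi$, as in [DRS12].

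Fix $j_0$ so large that the following hold for all $j\ge j_0$:

- level-$(j+1)$ states have fewer than $w_j$ bits, and are checked in fewer than $w_j$ steps;
- $n_j/w_j>512$ and $g_j<N_j$.

**The interaction $h$.** A site holds a valid level-$j_0$ state, 24 stop registers and 12 cells. Each defect costs $416$. Controlled on the labels, we add the terms of Definition 3.1: the one-stop terms for each nonempty slot, and the two-stop terms for each pair of slots pointing to each other. The resulting $h$ is nearest-neighbour and translationally invariant. It is block diagonal with respect to the classical states, and its entries are as claimed.

### 4.3 Computing the energy density

Let $L_j:=n_{j_0}\cdots n_{j-1}$. The *weight* $\mathrm{wt}_j(\tau)\in[0,1]$ of a closed tour at level $j$ is its energy after magnification by $n_{j-1},\dots,n_{j_0}$. Define
$$E_j:=\min_{0\le y<2^j}\Big(y+\frac{N_j}{g_j}\,\mathrm{wt}_j(\tau_{j,y})\Big).$$
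Taking $y=0$ shows that $E_j\le N_j$.

**Proposition 4.3.** $\displaystyle e(h)=\sum_{j\ge j_0}\frac{E_j}{(N_jL_j)^2}.$

Consider any level-$j$ configuration $\sigma$ on a torus whose side $M$ is a sufficiently large power of two. Let $D(\sigma)$ be its number of defects. Let $X_j(\sigma)$ be the total weight of its closed tours, treating invalid states as having empty labels.

#### Step 1: Own tours

**Lemma 4.4.** *The closed tours of $\sigma$ in berths 9–12 have total weight at least $E_jM^2/N^2-16D(\sigma)$.*

*Proof.* Partition the torus into $N\times N$ squares $K$. Extend each upwards and to the right to a $2N\times2N$ square $K^+$, and let $D_K$ count the defects in $K^+$. Since $\sum_KD_K\le4D(\sigma)$, it suffices to find weight $E_j-4D_K$ among the tours starting in $K$. This is trivial if $D_K\ge N$, so assume otherwise.

Colour each valid site $v$ by $(A(v)-v,\,y(v))$, and give each invalid site a colour of its own. Every bichromatic edge is a defect. By Lemma 2.1, one colour covers all but $2ND_K<2N^2$ sites of $K^+$. It is thus the colour of valid sites, with some claim $y$.

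At most $D_K$ rows of $K^+$ contain a defect. At most $D_K$ other rows consist entirely of wrongly coloured sites. All remaining rows have the dominant colour throughout.

That colour prescribes $y$ tolls in $K$, in distinct rows. It also prescribes $N/g$ copies of $\tau_{j,y}$ starting in $K$, in disjoint sets of rows of $K^+$. At most $2D_K$ tours of each kind are missing, and each has weight at most $1$. ∎

#### Step 2: Inherited tours

**Lemma 4.5.** *There is a level-$(j+1)$ configuration $\sigma'$, on the torus of side $M/n$, with $D(\sigma')\le D(\sigma)/2$. Moreover, the closed tours of $\sigma$ in berths 1–8 have total weight at least $X_{j+1}(\sigma')-192D(\sigma)$.*

*Proof.* For a site $z$ of the smaller torus, put $B_z:=nz+[-2n,2n)^2$. Call $z$ *good* if $B_z$ contains fewer than 128 defects, and *perfect* if it contains none. Each edge lies in at most 16 of these squares. So at most $D(\sigma)/8$ sites are not good, and at most $16D(\sigma)$ are not perfect.

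*Defining $\sigma'$.* Let $z$ be good. Call a row or column of $B_z$ *clean* if it contains no endpoint of a defect of $B_z$. Fewer than 256 rows and fewer than 256 columns are unclean.

The phase $a(v)-v$ is constant on each clean line, and every clean row meets every clean column. Hence all clean lines have the same phase. This phase determines a block $Q_z$ containing $nz$. That block and its four neighbours lie in $B_z$.

Fix $u\in\mathbb Z_w$. More than 512 columns of $Q_z$ have $a_1\equiv u$, and as many rows have $a_2\equiv u$. Within $Q_z$, the bit $x_1$ is constant on each clean such column, and $x_2$ on each clean such row. The two agree at crossings. Call their common value $s_z[u]$, and let $\sigma'(z)$ be the state represented by $s_z$. If $z$ is not good, let $\sigma'(z)$ be invalid.

*Counting defects.* Suppose $z$ and $z+e_i$ are both good. Their squares overlap along a line that is clean in both, so their phases agree and their blocks are adjacent.

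Layer $i$ of $Q_{z+e_i}$ has more than 512 tapes. For one of them, all $w$ lines in the time direction are clean in both squares. This tape carries a correct accepting run of $\Pi$ on $(j+1,i,s_z,s_{z+e_i})$. So every defect of $\sigma'$ touches a site that is not good, and $D(\sigma')\le4\cdot D(\sigma)/8$.

*Counting tours.* If $z$ is perfect, the checking layers of $Q_z$ show that $\sigma'(z)$ is valid. Its label equals $\ell^+$ throughout $Q_z$. Blocks of distinct perfect sites are disjoint, since overlapping blocks would have the same phase and contain the same point of $n\mathbb Z^2$.

By Lemma 3.5, every closed tour of $\sigma'$ that visits only perfect sites appears magnified in $\sigma$, with the same weight. Each other site meets at most 12 closed tours. The lost weight is at most $12\cdot16\,D(\sigma)$. ∎

#### Step 3: Summing the levels

*Proof of Proposition 4.3.* Lemmas 4.4 and 4.5 give
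$$X_j(\sigma)\ge E_jM^2/N_j^2+X_{j+1}(\sigma')-208D(\sigma).$$
Fix $J$, start from a level-$j_0$ configuration on a large torus, and iterate. The number of defects halves each time, so
$$X_{j_0}(\sigma)\ge M^2\sum_{j=j_0}^{J}\frac{E_j}{(N_jL_j)^2}-416D(\sigma).$$
Closed tours use disjoint registers, and all tour terms are positive semidefinite. The energy in the sector $\sigma$ is therefore at least $X_{j_0}(\sigma)+416D(\sigma)$. Letting $M$ and then $J$ tend to infinity proves the lower bound.

For the upper bound, we build defect-free squares from the top down. At level $J$, take the square of side $S_J:=n_J-1$ with addresses in $[1,n_J-1]^2$. Let $\ell^+$ be empty, and fill both checking layers with halted accepting configurations.

Given a defect-free level-$(j+1)$ square of side $S_{j+1}$, replace every site outside its first row and column by the block representing it. Fill the checking layers with the true runs of $\Pi$. This gives a defect-free level-$j$ square of side $S_j:=(S_{j+1}-1)n_j$.

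At every level, use a claim attaining $E_j$. Choose the phase of $A$ so that the own tours starting in the square have total weight at most the average over phases, namely $S_j^2E_j/N_j^2$.

In the final square, put each complete tour in its ground state. Put each chain cut by the boundary in the all-new state, at cost at most $1$. There are $O(S_{j_0})$ such chains, so the total energy is at most
$$\sum_{j=j_0}^JS_j^2E_j/N_j^2+O(S_{j_0}).$$
Finally,
$$\frac{L_jS_j}{S_{j_0}}=\prod_{i=j_0+1}^{j}\frac{S_i}{S_i-1}=1+O(J2^{-J}).$$
Dividing the energy by $S_{j_0}^2$ and letting $J\to\infty$ proves the upper bound. ∎

#### Step 4: Extracting the answer

*Proof of Theorem 4.1.* After magnification, $\tau_{i,y}$ has $2^{O(i^2)}$ stops. Let $i$ be large. For $y<y_i$, Lemmas 3.2 and 4.2 give
$$\frac{N_i}{g_i}\,\mathrm{wt}_i(\tau_{i,y})\ge2^{i^3-O(i^2)}>2^i.$$
For $y=y_i$, the same quantity is at most $N_i2^{-2^{r_i-1}}<1$. Every larger claim costs at least $y_i+1$. Writing $2^{p_i}:=(N_iL_i)^2$, we conclude that
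$$0\le2^{-p_i}E_i-2^{-p_i}y_i\le2^{-2^{r_i-1}}\tag{2}$$
for all $i$ beyond some constant $j_1$.

Now let $j$ be large, and put $n:=3j^3$. Call a level $i\ge j_0$ *early* if $i\le j_1$ or $2^{r_i-1}<n+i+3$. Level $j$ is not early.

For an early level we have $r_i=O(\log n)$, so its circuits have size $\mathrm{polylog}\,n$. By Lemma 3.2(3), trying all claims computes $E_i$ to $2n$ bits in time $2^{\mathrm{polylog}\,n}$. Subtract all early terms of Proposition 4.3 from the given approximation. By (2), the result is within $2^{-n+1}$ of
$$\sum_{i\text{ not early}}2^{-p_i}y_i .$$

Multiply by $2^{p_j}$. Since $p_j=2j^3+O(j^2)$, the error becomes less than $1/8$. Since $p_i-p_{i-1}\ge i^2$, the levels after $j$ contribute less than $1/8$ in total, and those before $j$ contribute a multiple of $2^j$. Rounding to the nearest integer and reducing modulo $2^j$ yields $y_j$. ∎

## 5 Upper bound and a no-go statement

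*Proof of Theorem 1.2.* Consider the following promise problem. Given $1^K$ and a rational $q$, decide whether
$$e(h)\le q-2^{-K}/6\qquad\text{or}\qquad e(h)\ge q+2^{-K}/6 .$$
By (1), this is a local Hamiltonian problem on a square of side $O(2^K)$. It therefore lies in $\mathrm{QMA_{exp}}$.

For inputs of length $m$, put $K:=2^m$. The grids $2^{-K}\mathbb Z$ and $\frac13+2^{-K}\mathbb Z$ are at distance $2^{-K}/3$ from each other. So $e(h)$ is at distance at least $2^{-K}/6$ from one of them, and the advice bit names that grid. Binary search over it asks $O(K)$ queries, all valid, and finds $e(h)$ within $2^{-K}$. ∎

It remains to explain why Theorem 1.1 requires smartness. Consider a machine that asks two queries, with maximum acceptance probabilities $p_1,p_2$, and outputs $a_1\vee\neg a_2$ on answers $a_1,a_2$. However invalid queries are answered, its output is $1$ on
$$Y:=\{p_1\ge2/3\}\cup\{p_2\le1/3\},$$
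and $0$ at the point $(0,1)$.

**Proposition 5.1.** *Let $F:[0,1]^2\to\mathbb R$ be continuous and non-increasing in each argument. Then $F(0,1)\in F(Y)$. In particular, even the exact value of $F$ does not determine the machine's output.*

*Proof.* Monotonicity gives $F(1,1)\le F(0,1)\le F(0,0)$. The path from $(0,0)$ through $(1,0)$ to $(1,1)$ lies in $Y$. Apply the intermediate value theorem along it. ∎

Thus no single energy depending in this way on the acceptance probabilities can simulate all machines that ask invalid queries. Theorem 1.3 is consistent with this, because its exceptional set of parameters depends on those probabilities.
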